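\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\He}{\mathbb{H}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Pp}{\mathcal{P}_p}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Sub-Riemannian barycenters with one absolutely continuous marginal]
{Sub-Riemannian barycenters and Monge maps with one absolutely continuous marginal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the barycentric multi-marginal transport problem on sub-Riemannian manifolds. On an ideal manifold, and for every cost $d^p$ with $1<p<\infty$, we prove that one absolutely continuous marginal is enough: the Wasserstein barycenter is absolutely continuous and the Monge problem has a unique solution. This removes the additional hypotheses of Pass--Pinamonti--Vedovato and of Lin. For $p=2$ the theorem extends to all Carnot groups of corank one, but not to all those of step two. On the product of two Heisenberg groups we construct four marginals, the first absolutely continuous, with a singular barycenter and no Monge solution. Singular barycenters also occur for three marginals in the Martinet structure, and for countably many marginals in the Heisenberg group.
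\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M,d)$ be a complete sub-Riemannian manifold with a smooth positive measure $\m$. Fix an exponent $p\in(1,\infty)$ and weights $\lambda_1,\dots,\lambda_m>0$, and put $c_i=\lambda_id^p$. We write $\Pp(M)$ for the Borel probability measures with finite $p$-th moment. The \emph{barycentric cost} is
\[
 c(x_1,\dots,x_m)=\min_{y\in M}\sum_{i=1}^m c_i(x_i,y),
\]
and the minimizers $y$ are the \emph{barycenters} of the tuple. For $\mu_1,\dots,\mu_m\in\Pp(M)$, the Kantorovich problem is to minimize
\begin{equation}\label{kp}\tag{KP}
 \int_{M^m}c\,d\gamma
\end{equation}
among the probability measures $\gamma$ with marginals $\mu_1,\dots,\mu_m$. The Monge problem is to minimize
\begin{equation}\label{mp}\tag{MP}
 \int_M c\bigl(x,T_2(x),\dots,T_m(x)\bigr)\,d\mu_1(x)
\end{equation}
among Borel maps with $(T_i)_\sharp\mu_1=\mu_i$. A \emph{Wasserstein barycenter} is a minimizer of $\nu\mapsto\sum_i\lambda_iW_p^p(\mu_i,\nu)$ on $\Pp(M)$.

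For $p=2$, the classical theory needs only $\mu_1\ll\m$. Under this assumption \eqref{mp} has a unique solution and the Wasserstein barycenter is absolutely continuous, in Euclidean space \cite{GS98,AC11} and on compact Riemannian manifolds \cite{KP15,KP17}. See \cite{Jia17} for Alexandrov spaces and \cite{HLZ24} for RCD spaces. In Euclidean space all exponents $p>1$ are covered by Brizzi, Friesecke and Ried \cite{BFR25} and by Brizzi and Portinale \cite{BP26}.

In sub-Riemannian geometry $d^2$ is not semiconcave on the diagonal. The difficulty therefore comes from \emph{static} coordinates, meaning those $x_i$ that coincide with the barycenter. Let $B$ be the set of barycenters of tuples in $\prod_i\supp\mu_i$. Pass, Pinamonti and Vedovato \cite{PPV21} solved \eqref{mp} on the Heisenberg group when every $\mu_i$ is absolutely continuous and $\mu_i(B)=0$. The best result we know is due to Lin \cite[Theorems~5.4 and~5.5]{Lin26}. It gives both classical conclusions on ideal manifolds, for $p=2$ and compactly supported marginals, when $\mu_1\ll\m$ and his Condition~B holds. That condition says that the singular part of each $\mu_i|_B$ is purely atomic. It excludes, for example, a marginal given by length on a curve in $B$, or by area on a surface in $B$.

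We show that no such condition is needed. On every ideal manifold, for every $p\in(1,\infty)$ and all $\mu_i\in\Pp(M)$ with $\mu_1\ll\m$, the Wasserstein barycenter is unique and absolutely continuous, and \eqref{mp} has a unique solution (Theorem~\ref{thm:main}). In particular, the problem raised in \cite[Section~6, Topic~1]{Lin26} for $p$ larger than the step is solved, on ideal manifolds, for all $p>1$. For $p=2$ we also treat the product of an ideal manifold with a Riemannian one (Theorem~\ref{thm:product}). This covers all Carnot groups of corank one, among them the non-ideal group $\He\times\R$ of \cite[Example~4.6]{Lin26}.

The earlier sub-Riemannian proofs recover a tuple from its barycenter. This cannot always be done when a coordinate is static \cite[Theorem~4.5]{Lin26}, and we argue differently. We add up the potentials of the non-static coordinates. At the barycenters, all supergradients of the sum annihilate the distribution. The graph of the superdifferential is a Lipschitz Lagrangian manifold, so almost all of these supergradients also annihilate every Lie bracket, and hence vanish. The superadditivity of the Monge--Amp\`ere measure transfers this information from the sum to the first potential.

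One would next like to drop ideality, at least when $d^2$ is locally Lipschitz, since the two-marginal Monge problem is then well posed \cite[Theorem~3.2]{FR10}. We prove that this is impossible. On $\He\times\He$, for each $m\ge4$, there are compactly supported marginals with $\mu_1\ll\m$ for which the barycenter is singular and \eqref{mp} has no solution (Theorem~\ref{thm:HH}). In the Martinet structure the barycenter can be singular for $m=3$, even under Condition~B (Theorem~\ref{thm:martinet}). The finiteness of $m$ is also necessary: in $\He$ the barycenter of countably many marginals can be singular although $\mu_1\ll\m$ (Theorem~\ref{thm:infinite}). This cannot happen on a complete Riemannian manifold with Ricci curvature bounded below \cite{Ma23}.

Sections~\ref{sec:sr} and~\ref{sec:kp} contain the background on sub-Riemannian geometry and on the Kantorovich problem. The positive results are proved in Section~\ref{sec:ac} and the counterexamples are built in Section~\ref{sec:counter}. Section~\ref{sec:further} lists what remains open. One computation in the Heisenberg group is postponed to the appendix.

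\section{Sub-Riemannian geometry}\label{sec:sr}

The structure on the connected $n$-manifold $M$ is given by smooth bracket-generating vector fields $X_1,\dots,X_k$; see \cite{ABB20}. We do not require the step to be constant. Since $d$ is complete, closed balls are compact. The flows of the fields satisfy $d(y,e^{sX_j}y)\le|s|$. A set is \emph{null} if it is $\m$-negligible, that is, Lebesgue negligible in every chart.

\subsection{Regularity of the distance}
For $\eta\in T_y^*M$ let $\|\eta\|^2=\sum_j\eta(X_j)^2$. The exponential map $(y,\eta)\mapsto\exp_y(\eta)$ is the projection of the time-one flow of the Hamiltonian $\frac12\|\eta\|^2$, and it is smooth on $T^*M$. The manifold is \emph{ideal} if it is complete and no nonconstant minimizing geodesic is abnormal. Complete Riemannian manifolds and complete contact sub-Riemannian manifolds are ideal.

A function $f$ on a convex coordinate domain is \emph{semiconcave} if $f-\frac\kappa2|z|^2$ is concave for some $\kappa$. We denote its superdifferential by $\partial^+f$.

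\begin{proposition}[{\cite[Theorem~5.9 and Proposition~5.5]{FR10}; see also \cite{BR19}}]\label{prop:FR}
If $M$ is ideal, then $d^2$ is locally semiconcave off the diagonal. If $d^2(x,\cdot)$ has differential $2\eta$ at $y\ne x$, then $x=\exp_y(-\eta)$ and $\|\eta\|=d(x,y)$.
\end{proposition}

Consequently $c_i$ is locally semiconcave off the diagonal. On $\{\|\eta\|\neq0\}$ define the smooth map
\[
 \E_i(y,\eta)=\exp_y\Bigl(-\Bigl(\frac{\|\eta\|}{p\lambda_i}\Bigr)^{\frac1{p-1}}\frac{\eta}{\|\eta\|}\Bigr).
\]

\begin{lemma}\label{lem:twist}
Let $M$ be ideal and $x\ne y$. Then $c_i(x,\cdot)$ has a supergradient $\eta$ at $y$ with $\|\eta\|\ne0$ and $x=\E_i(y,\eta)$.
\end{lemma}

\begin{proof}
At a point $z\neq x$ where $c_i(x,\cdot)$ is differentiable, Proposition~\ref{prop:FR} shows that its differential $\eta$ satisfies $\|\eta\|=p\lambda_id^{p-1}(x,z)$ and $x=\E_i(z,\eta)$. Let $z\to y$ through such points. The differentials are bounded, and any limit of them is a supergradient at $y$.
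\end{proof}

\subsection{Convex functions}
We use two standard facts about convex functions on an open ball $U\subset\R^n$. The first is Minty's parametrization; see \cite{AA99}. Suppose that $u$ is Lipschitz and $u-\frac12|z|^2$ is convex. Then $u^*(q)=\sup_{z\in U}(q\cdot z-u(z))$ belongs to $C^{1,1}(\R^n)$, and
\begin{equation}\label{eq:minty}
 y\in U,\quad q\in\partial u(y)\quad\Longrightarrow\quad y=\nabla u^*(q).
\end{equation}
The second is the superadditivity of the Monge--Amp\`ere measure. It follows by mollification from $\det(A+A')\ge\det A+\det A'$ for positive semidefinite matrices.

\begin{proposition}[{see \cite[Chapter~2]{Fig17}}]\label{prop:MA}
If $u,v$ are convex on $U$ and $E\subset U$ is compact, then the Lebesgue measures satisfy $|\partial u(E)|\le|\partial(u+v)(E)|$.
\end{proposition}

\section{The multi-marginal Kantorovich problem}\label{sec:kp}

It is convenient to keep the barycenter as a variable. The \emph{lifted problem} is to minimize
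\begin{equation}\label{lp}\tag{LP}
 \int_{M^m\times M}\sum_{i=1}^mc_i(x_i,y)\,d\rho(x_1,\dots,x_m,y)
\end{equation}
among the probability measures $\rho$ whose first $m$ marginals are $\mu_1,\dots,\mu_m$. The following equivalence is well known \cite{CE10,AC11}.

\begin{proposition}\label{prop:lift}
Problem \eqref{lp} has a minimizer. The solutions of \eqref{kp} are exactly the projections to $M^m$ of the minimizers, and the Wasserstein barycenters are exactly their last marginals. For a minimizer $\rho$, the point $y$ is a barycenter of $(x_1,\dots,x_m)$ $\rho$-almost everywhere.
\end{proposition}

\begin{proof}
If $\rho$ has projections $\gamma$ and $\nu$, its cost is at least $\int c\,d\gamma$ and at least $\sum_i\lambda_iW_p^p(\mu_i,\nu)$. Every $\gamma$ has a lift giving equality in the first bound, by a Borel selection of barycenters. Every $\nu$ has a lift giving equality in the second, by gluing optimal couplings. Finally, \eqref{kp} has a minimizer because $c$ is continuous and nonnegative.
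\end{proof}

The next definition records what we need from duality.

\begin{definition}
A \emph{calibrated family} is a compact metric space $\Sigma$ with continuous maps $x_1,\dots,x_m,y:\Sigma\to M$ and $a_1,\dots,a_m:\Sigma\to\R$ such that the functions
\[
 \Psi_{i,\sigma}(z)=c_i(x_i(\sigma),z)+a_i(\sigma)
\]
satisfy, for all $\sigma,\sigma_1,\dots,\sigma_m\in\Sigma$ and $z\in M$,
\begin{equation}\label{eq:cal}
 \sum_i\Psi_{i,\sigma_i}(z)\ge0,\qquad \sum_i\Psi_{i,\sigma}(y(\sigma))=0.
\end{equation}
\end{definition}

A closed subset of a calibrated family is again calibrated. Changing only one index in \eqref{eq:cal} gives
\begin{equation}\label{eq:active}
 \Psi_{i,\sigma}(y(\sigma))=\min_{\sigma'\in\Sigma}\Psi_{i,\sigma'}(y(\sigma)).
\end{equation}

\begin{proposition}\label{prop:cal}
Let $\rho$ minimize \eqref{lp}, and let $Q\subset M^{m+1}$ be compact with $\rho(Q)>0$. Then $\supp(\rho|_Q)$, with the coordinate maps, is a calibrated family.
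\end{proposition}

\begin{proof}
The normalized restriction minimizes \eqref{lp} for its own marginals, since otherwise we could improve $\rho$ by replacing $\rho|_Q$. These marginals have compact supports. Kantorovich duality \cite{Kel84} (see also \cite[Theorem~2.1]{KP15}) gives continuous functions $\varphi_i$ on those supports such that $\sum_i\varphi_i(x_i)\le c(x)$ and $\sum_i\int\varphi_i$ equals the minimal cost. Put $a_i=-\varphi_i(x_i)$. The inequality in \eqref{eq:cal} follows. The continuous function $\sum_i(c_i(x_i,y)+a_i)$ is nonnegative and has zero integral against $\rho|_Q$, so it vanishes on the support.
\end{proof}

For $p=2$ the following lemma is essentially \cite[Theorem~3.2]{FR10}, and we follow the same division into static and moving points.

\begin{lemma}\label{lem:unique}
Let $M$ be ideal, let $\Sigma$ be a compact metric space, and let $x:\Sigma\to M$ and $a:\Sigma\to\R$ be continuous. Fix $i$ and set
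\[
 \psi(z)=\min_{\sigma\in\Sigma}\{c_i(x(\sigma),z)+a(\sigma)\}.
\]
The set of $z$ at which two minimizers have different values of $x(\sigma)$ is $\sigma$-compact and null.
\end{lemma}

\begin{proof}
The set of $z$ with two minimizers satisfying $d(x(\sigma),x(\sigma'))\ge1/l$ is closed. This gives $\sigma$-compactness.

Let $V$ be the open set of those $z$ for which no minimizer has $x(\sigma)=z$. Near a point of $V$, only indices $\sigma$ with $x(\sigma)$ away from that point can be minimizers. Hence $\psi$ is locally semiconcave on $V$, and so differentiable almost everywhere on $V$. At a point of differentiability, Lemma~\ref{lem:twist} gives $x(\sigma)=\E_i(z,d_z\psi)$ for every minimizer.

The function $\psi$ is locally Lipschitz for $d$, hence along the integral curves of each $X_j$. By Fubini's theorem in flow boxes, the derivatives $X_j\psi$ along these curves exist almost everywhere. Let $z\notin V$ be a point where they all exist. Then $\psi(e^{sX_j}z)\le\psi(z)+\lambda_i|s|^p$, so $X_j\psi(z)=0$ for all $j$. If some minimizer had $x(\sigma)\ne z$, Lemma~\ref{lem:twist} would give a supergradient $\eta$ of $\psi$ at $z$ with $\|\eta\|\ne0$. This is impossible, because $\eta(X_j)=X_j\psi(z)=0$ for all $j$.
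\end{proof}

\section{Absolute continuity of the barycenter and the Monge problem}\label{sec:ac}

\subsection{Ideal manifolds}
The first lemma is a cotangent version of the argument showing that a $C^{1,1}$ surface is tangent to a non-involutive distribution only on a negligible set; see \cite{Bal03,AMM25}.

\begin{lemma}\label{lem:bracket}
Let $g$ be a Lipschitz function on an open ball $U\subset\R^n$, and let $u=\frac\kappa2|z|^2-g$ be such that $u-\frac12|z|^2$ is convex. Let $E\subset U$ be compact and let $Z_1,\dots,Z_k$ be smooth vector fields on $U$. Suppose that
\[
 \eta(Z_j(y))=0\qquad\text{for all }y\in E,\ \eta\in\partial^+g(y),\ j=1,\dots,k.
\]
Then, for almost every $q\in\partial u(E)$, the covector $\kappa y-q$ at the point $y=\nabla u^*(q)$ annihilates the $Z_j$ and all their iterated brackets.
\end{lemma}

\begin{proof}
Put $A=\partial u(E)$, $Y=\nabla u^*$ and $\Lambda(q)=(Y(q),\kappa Y(q)-q)$. By \eqref{eq:minty}, for $q\in A$ we have $Y(q)\in E$ and $\kappa Y(q)-q\in\partial^+g(Y(q))$.

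At almost every $q$, the Lipschitz map $Y$ has a symmetric differential $S$. The image of $D\Lambda(q)$ is
\[
 T_q=\{(Sv,\kappa Sv-v):v\in\R^n\}.
\]
This space has dimension $n$, since $v$ can be recovered from the pair. It is isotropic for the canonical symplectic form, since $Sv\cdot(\kappa Sv'-v')$ is symmetric in $v,v'$. So $T_q$ equals its symplectic orthogonal.

For a smooth vector field $Z$ let $h_Z(y,\eta)=\eta(Z(y))$. Let $\mathfrak g$ be the space of those $Z$ for which $h_Z\circ\Lambda=0$ almost everywhere on $A$. It contains the $Z_j$. If $Z\in\mathfrak g$, the locally Lipschitz function $h_Z\circ\Lambda$ has zero differential almost everywhere on $A$. At such a point $dh_Z$ vanishes on $T_q$, so the Hamiltonian vector $\vec h_Z$ at $\Lambda(q)$ lies in $T_q$. For $Z,Z'\in\mathfrak g$, isotropy then gives $\{h_Z,h_{Z'}\}\circ\Lambda=0$ almost everywhere on $A$. Since $\{h_Z,h_{Z'}\}=\pm h_{[Z,Z']}$, the space $\mathfrak g$ is a Lie algebra. There are only countably many iterated brackets, so the lemma follows.
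\end{proof}

\begin{proposition}\label{prop:null}
Let $M$ be ideal and let $\Sigma$ be a calibrated family. If $y(\Sigma)$ is null, then $x_1(\Sigma)$ is null.
\end{proposition}

\begin{proof}
\textbf{Step 1. Localization.}
For $I\subset\{1,\dots,m\}$ and $l\in\mathbb N$, consider the compact subset of $\Sigma$ on which $d(x_i,y)\ge1/l$ for $i\in I$ and $x_i=y$ for $i\notin I$. These countably many sets cover $\Sigma$, so we may assume that $\Sigma$ is one of them. If $1\notin I$, then $x_1(\Sigma)=y(\Sigma)$ and we are done. Suppose $1\in I$.

Splitting $\Sigma$ into finitely many compact pieces, we may assume that $E:=y(\Sigma)$ lies in a coordinate ball $U$, relatively compact in its chart, with $\overline U\cap x_i(\Sigma)=\varnothing$ for $i\in I$. For $i\in I$ the functions $\Psi_{i,\sigma}$ are then uniformly Lipschitz and uniformly semiconcave on $U$. Set
\[
 f_i=\min_{\sigma\in\Sigma}\Psi_{i,\sigma},\qquad u_i=\tfrac{\kappa_0}2|z|^2-f_i\qquad(i\in I),
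\]
with $\kappa_0>0$ so large that each $u_i-\frac12|z|^2$ is convex. Let $g=\sum_{i\in I}f_i$, $\kappa=|I|\kappa_0$ and $u=\sum_{i\in I}u_i=\frac\kappa2|z|^2-g$.

\textbf{Step 2. The set $\partial u(E)$ is null.}
Fix $\sigma\in\Sigma$ and write $y=y(\sigma)$. By \eqref{eq:cal} and \eqref{eq:active},
\begin{equation}\label{eq:lower}
 g(z)\ge-\sum_{i\notin I}\Psi_{i,\sigma}(z)\quad(z\in U),\qquad\text{with equality at }z=y.
\end{equation}
As $x_i(\sigma)=y$ for $i\notin I$, this says that $g(z)\ge g(y)-\sum_{i\notin I}\lambda_id^p(y,z)$. For any $\eta\in\partial^+g(y)$, taking $z=e^{sX_j}y$ gives
\[
 -C|s|^p\le g(e^{sX_j}y)-g(y)\le s\,\eta(X_j)+O(s^2).
\]
Since $p>1$, we get $\eta(X_j)=0$. (For $p=2$ this is the balance condition in the proof of \cite[Theorem~4.2]{Lin26}.) The fields $X_j$ are bracket-generating, so Lemma~\ref{lem:bracket} gives $q=\kappa\nabla u^*(q)\in\kappa E$ for almost every $q\in\partial u(E)$. As $E$ is null, so is $\partial u(E)$.

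\textbf{Step 3. Return to the first coordinate.}
By Proposition~\ref{prop:MA}, $\partial u_1(E)$ is null. Fix $\sigma\in\Sigma$, write $y=y(\sigma)$, and take the supergradient $\eta$ of $c_1(x_1(\sigma),\cdot)$ at $y$ given by Lemma~\ref{lem:twist}. By \eqref{eq:active}, $\eta\in\partial^+f_1(y)$, so $q=\kappa_0y-\eta\in\partial u_1(E)$. By \eqref{eq:minty},
\[
 x_1(\sigma)=\E_1\bigl(\nabla u_1^*(q),\ \kappa_0\nabla u_1^*(q)-q\bigr).
\]
The right-hand side is a locally Lipschitz function of $q$ on the open subset of $\R^n$ where it is defined. It therefore sends null sets to null sets.
\end{proof}

\begin{theorem}\label{thm:main}
Let $M$ be an ideal sub-Riemannian manifold, $1<p<\infty$ and $\lambda_1,\dots,\lambda_m>0$. Let $\mu_1,\dots,\mu_m\in\Pp(M)$ with $\mu_1\ll\m$. Then:
\begin{itemize}
\item[(1)] the Wasserstein barycenter is unique and absolutely continuous with respect to $\m$;
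\item[(2)] problem \eqref{kp} has a unique solution, and it is induced by maps $T_2,\dots,T_m$;
\item[(3)] these maps are the unique solution of \eqref{mp}, up to $\mu_1$-negligible sets.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\rho$ minimize \eqref{lp}. Exhausting $M^{m+1}$ by compact sets, Proposition~\ref{prop:cal} gives an increasing sequence of calibrated families $\Sigma_l\subset M^{m+1}$ whose union carries $\rho$.

If $Z\subset M$ is compact and null, Proposition~\ref{prop:null} shows that $x_1(\Sigma_l\cap\{y\in Z\})$ is null. Since $\mu_1\ll\m$, it follows that $\rho(\{y\in Z\})=0$. By inner regularity, the last marginal of $\rho$ is absolutely continuous.

Now fix $\Sigma=\Sigma_l$. By \eqref{eq:cal}, every $\sigma\in\Sigma$ minimizes
\[
 \sigma'\longmapsto c_1\bigl(y(\sigma'),x_1(\sigma)\bigr)+\sum_{i\ge2}\Psi_{i,\sigma'}(y(\sigma')).
\]
By Lemma~\ref{lem:unique}, $x_1(\sigma)$ determines $y(\sigma)$ unless $x_1(\sigma)$ lies in a certain null set. By \eqref{eq:active} and the same lemma, $y(\sigma)$ determines $x_2(\sigma),\dots,x_m(\sigma)$ unless $y(\sigma)$ lies in a certain $\sigma$-compact null set $Z$. By Proposition~\ref{prop:null}, $x_1(\Sigma\cap\{y\in Z\})$ is null. Hence $\Sigma_l$ has at most one point over almost every $x_1$. The same is true of the increasing union of the $\Sigma_l$, so $\rho$ is induced by a Borel map of $x_1$.

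The average of two minimizers is a minimizer and is therefore also induced by a map. This forces the two minimizers to coincide. Proposition~\ref{prop:lift} now gives (1) and (2), and (3) follows from (2).
\end{proof}

\subsection{Products with a Riemannian manifold}
A Carnot group of corank one splits orthogonally, along the kernel of its bracket, into a contact Carnot group and a Euclidean space. The next theorem therefore applies to all these groups.

\begin{theorem}\label{thm:product}
Let $M=M'\times M''$ carry the product structure, where $M'$ is ideal and $M''$ is a complete Riemannian manifold. For $p=2$, the conclusions of Theorem~\ref{thm:main} hold on $M$.
\end{theorem}

\begin{proof}
Write $z=(z',z'')$, so that $d^2=d'^2+d''^2$. Both factors are ideal, and $d''^2$ is locally semiconcave on all of $M''\times M''$. In the proof of Theorem~\ref{thm:main}, ideality entered only through Lemma~\ref{lem:unique} and Proposition~\ref{prop:null}. We prove these for $M$.

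For Lemma~\ref{lem:unique}, fix $z''$ and absorb $\lambda_id''^2(x''(\sigma),z'')$ into $a(\sigma)$. The lemma on $M'$ shows that all minimizers have the same $x'(\sigma)$, for almost every $z'$. The same holds with the factors exchanged, and Fubini's theorem concludes.

For Proposition~\ref{prop:null}, localize as in Step~1, with $I=\{i:x_i'\ne y'\}$. Put $E=y(\Sigma)$ and let $E_{z'}\subset M''$ be its slice over $z'$. Almost every slice is null.

\emph{Case $1\notin I$.} The set $\{\sigma:y'(\sigma)=z'\}$ is a calibrated family in $M''$, with the maps $x_i''$, $y''$ and $a_i+\lambda_id'^2(x_i',z')$. Since $x_1'=y'$, its image under $x_1''$ is the slice of $x_1(\Sigma)$ over $z'$. By Proposition~\ref{prop:null} on $M''$, this slice is null whenever $E_{z'}$ is. Thus $x_1(\Sigma)$ is null.

\emph{Case $1\in I$.} Take $U$ to be a ball in a product chart, such that the projection of $\overline U$ to $M'$ misses $x_i'(\Sigma)$ for $i\in I$. Define $g$ and $u$ as before. Inequality \eqref{eq:lower} becomes
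\begin{equation}\label{eq:lower2}
 g(z)\ge g(y)-\sum_{i\notin I}\lambda_i\bigl[d'^2(y',z')+d''^2(x_i'',z'')-d''^2(x_i'',y'')\bigr].
\end{equation}
Taking $z''=y''$, we see as in Step~2 that $\partial^+g(y)$ annihilates the generating fields of $M'$. By Lemma~\ref{lem:bracket}, almost every $q\in\partial u(E)$ satisfies $q'=\kappa y'$, where $y=\nabla u^*(q)$.

Taking $z'=y'$ in \eqref{eq:lower2}, we see that the convex function $u(y',\cdot)$ is touched from above, at every point of $E_{y'}$, by a paraboloid of fixed opening. So it is differentiable at these points, and its gradient $\nabla''u(y',\cdot)$ is locally Lipschitz on $E_{y'}$. Hence almost every slice of the compact set $\{(\kappa y',\nabla''u(y)):y\in E\}$ is null. This set contains almost every point of $\partial u(E)$, so $\partial u(E)$ is null.

Step~3 now applies with $\E_1(y,\eta)$ replaced by $\bigl(\E_1(y',\eta'),\exp_{y''}(-\eta''/2\lambda_1)\bigr)$.
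\end{proof}

\section{Counterexamples}\label{sec:counter}

In this section $p=2$. All weights equal $1$, except in Theorem~\ref{thm:infinite}.

\subsection{The Martinet structure}
Consider $\R^3$ with the orthonormal frame $\partial_1$, $\partial_2+z_1^2\partial_3$, and let $o^\pm=(0,\pm1,0)$. The segment from $o^-$ to $o^+$ is an abnormal minimizer. The first half of the next proof is a quantitative form of the usual proof of minimality for such curves; see \cite{LS95}.

\begin{theorem}\label{thm:martinet}
If $\mu_1$ is supported in the closed $d$-ball of radius $r=1/20$ about the origin, then every Wasserstein barycenter of $\mu_1,\delta_{o^-},\delta_{o^+}$ is concentrated on the line $\{z_1=z_3=0\}$.
\end{theorem}

\begin{proof}
For $z\in\R^3$ put $\hat z=(0,z_2,0)$ and $\varepsilon=d(o^-,z)+d(z,o^+)-2\ge0$. Let $\gamma$ be a unit-speed admissible curve of length $2+\varepsilon$ from $o^-$ to $o^+$ through $z$, and let $h=\max|\gamma_1|$. We have $\int(1-\dot\gamma_2)=\varepsilon$ and $\int\gamma_1^2\dot\gamma_2=0$. Since $\gamma_1$ is $1$-Lipschitz and vanishes at both ends,
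\[
 \tfrac23h^3\le\int\gamma_1^2=\int\gamma_1^2(1-\dot\gamma_2)\le h^2\varepsilon .
\]
Thus $|z_1|\le\frac32\varepsilon$ and $|z_3|\le\int\gamma_1^2\le\frac94\varepsilon^3$. A square loop of side $s$ in the $(z_1,z_2)$-plane, with one side on $\{z_1=0\}$, changes $z_3$ by $\pm s^3$. Therefore $d(z,\hat z)\le|z_1|+4|z_3|^{1/3}\le7\varepsilon$.

Now let $d(x_1,0)\le r$, and let $z$ minimize $F=d^2(x_1,\cdot)+d^2(o^-,\cdot)+d^2(o^+,\cdot)$. Then
\[
 d^2(x_1,z)+2+2\varepsilon\le F(z)\le F(0)\le2+r^2 .
\]
So $d(x_1,z)\le r$, $\varepsilon\le r^2/2$ and $|z_2|\le2r$. The distances $d(o^\pm,z)$ are at least $d(o^\pm,\hat z)=1\mp z_2\ge1-2r$, and the two excesses add up to $\varepsilon$. Hence
\[
 0\ge F(z)-F(\hat z)\ge2(1-2r)\varepsilon-7\varepsilon(2r+7\varepsilon)\ge\varepsilon .
\]
Thus $\varepsilon=0$ and $z=\hat z$. Proposition~\ref{prop:lift} finishes the proof.
\end{proof}

\subsection{A Cantor set in $\He$ and in $\He\times\He$}
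The Heisenberg group $\He$ is $\R^2\times\R$ with the law
\[
 (\xi,t)(\xi',t')=(\xi+\xi',\,t+t'+\beta(\xi,\xi')),\qquad\beta(\xi,\xi')=\tfrac12(\xi_1\xi_2'-\xi_2\xi_1'),
\]
and its standard left-invariant distance. We work in $G=\He^N$, where $N\in\{1,2\}$. Points are written $z=(\xi_z,t_z)\in\R^{2N}\times\R^N$, superscripts refer to the factors, and $\beta$ acts on each factor separately. The vertical part of $y^{-1}z$ is
\[
 \theta(y,z)=t_z-t_y-\beta(\xi_y,\xi_z)\in\R^N ,
\]
which is affine in $z$. We have $|\xi_z-\xi_y|\le d(y,z)$, and
\begin{gather}
 C_0^{-1}d^2(y,z)\le|\xi_z-\xi_y|^2+|\theta(y,z)|\le C_0d^2(y,z),\label{eq:box}\\
 \theta(y',z)=\theta(y',y)+\theta(y,z)+\beta(\xi_y-\xi_{y'},\xi_z-\xi_y).\label{eq:cocycle}
\end{gather}
Here and below, $C_0$ and the constants in $O(\cdot)$ are absolute, while $C$ may depend on the base $b$ chosen below. Both may change from line to line.

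The construction is inspired by Balogh's surfaces with large characteristic sets \cite{Bal03}. For an integer $B\ge2$ put $B_l=(1+1/l)B^{-l}$. Then
\begin{equation}\label{eq:gap}
 B_k-(B-1)\sum_{l>k}B_l\ge\frac{B^{-k}}{k(k+1)} .
\end{equation}
So the sums $\sum_{l\ge1}e_lB_l$, with digits $e_l\in\{0,\dots,B-1\}$, form a Cantor set $\mathcal C_B$. Two points whose digits first differ at level $k$ are separated by a gap at least as long as the right side of \eqref{eq:gap}. The $k$-th stage of $\mathcal C_B$ consists of $B^k$ disjoint intervals of length at least $B^{-k}$. Hence $\mathcal C_B$ has positive measure, and so does every subset obtained by fixing finitely many digits. We use a large base $b$ and the base $2$, and write
\[
 b_l=(1+1/l)b^{-l},\qquad\alpha_l=(1+1/l)2^{-l}.
\]

For $N=1$ let $\mathbf f_1=1$. For $N=2$ let $\mathbf f_1=(2,1)$ and $\mathbf f_2=(-1,2)$, which are orthogonal. Put $J=\{\sum_i\epsilon_i\mathbf f_i:\epsilon_i\in\{0,1\}\}$. Each single coordinate of $j\in J$ determines $j$. Let $\Omega$ be the compact space of sequences $\omega=(e_l,j_l)_{l\ge1}$ with $e_l\in\{0,\dots,b-1\}^{2N}$ and $j_l\in J$. A \emph{cylinder} is a subset of $\Omega$ obtained by fixing finitely many initial terms.

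Let $\chi(e)\in\{0,\dots,15\}$ be the number whose binary digits are the parities of the entries of $e$, and let $\mathbf 1=(1,\dots,1)\in\R^N$. For $\omega\in\Omega$ define, with products in $G$ taken from left to right,
\[
 q_n=\prod_{l=1}^n\bigl(b_le_l,\ b^{\frac32-2l}\chi(e_l)\mathbf 1\bigr),\qquad
 S_n=16\sum_{l=1}^nb^{\frac32-2l}j_l,\qquad y_n=q_n\cdot(0,S_n).
\]
Equivalently, $y_n=\prod_{l\le n}(b_le_l,b^{3/2-2l}v_l)$ with $v_l=\chi(e_l)\mathbf 1+16j_l$. Each single coordinate of $v_l$ is an integer that determines both $\chi(e_l)$ and $j_l$. In both products the $l$-th factor is within distance $C_0b^{1-l}$ of the identity. So the limits $q$, $S$ and $y=q\cdot(0,S)$ exist, and
\begin{equation}\label{eq:tail}
 d(q_n,q)+d(y_n,y)\le C_0b^{-n}\qquad(n\ge0).
\end{equation}
Let $\xi_n$ and $\xi=\sum_lb_le_l$ be the horizontal parts of $y_n$ and $y$, and put $w=\sum_l\alpha_lj_l$. The map $\omega\mapsto(\xi,w)$ sends every cylinder onto a set of positive measure in $\R^{3N}$. We put $K=y(\Omega)$, and we use primes for the objects attached to $\omega'$.

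Write $w=\sum_iw_i\mathbf f_i$ with $w_i\in\mathcal C_2$. Then $S=\sum_i\mathsf s(w_i)\mathbf f_i$, where $\mathsf s(\sum_l\alpha_l\epsilon_l)=16\sum_lb^{3/2-2l}\epsilon_l$ is increasing on $\mathcal C_2$. Extend $\mathsf s$ affinely across the gaps and set
\[
 \Phi(\omega)=\sum_i|\mathbf f_i|^2\int_0^{w_i}\mathsf s .
\]
Finally, define the affine functions
\[
 L_\omega(z)=\sum_l\alpha_l\,j_l\cdot\theta(q_{2l},z)-\Phi(\omega),\qquad
 P^i_{l,\omega}(z)=j_l^i\,\theta^i(y_{2l},z),\qquad F^i_\omega=\sum_l\alpha_lP^i_{l,\omega}.
\]
Their coefficients are bounded and continuous in $\omega$. The function $F^i_\omega$ depends only on $z^i$, and $\nabla_tL_\omega=w$. Since $\theta(q_n,z)-\theta(y_n,z)=S_n$, we have
\begin{equation}\label{eq:split}
 L_\omega=\sum_iF_\omega^i+h(\omega)
\end{equation}
for a continuous function $h:\Omega\to\R$.

\begin{lemma}\label{lem:cantor}
If $b$ is large enough, then $K$ is null, and the following hold for all $z\in G$, all $i\le N$, and all $\omega\ne\omega'$ whose terms first differ at level $k$.
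\begin{itemize}
\item[(a)] $b^{-2k}\le|\xi-\xi'|^2+|\theta^i(y,y')|$ and $d(y,y')\le Cb^{-k}$.
\item[(b)] If $2l<k$, then $P^i_{l,\omega}=P^i_{l,\omega'}$. If $2l\ge k$, then $|P^i_{l,\omega}(z)|+|P^i_{l,\omega'}(z)|\le C\bigl(b^{-2k}+d^2(y,z)\bigr)$.
\item[(c)] $L_{\omega'}(z)-L_\omega(z)\le C\bigl(|\xi-\xi'|^2+d^2(y,z)\bigr)$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:tail}, $K$ is covered by $(2^Nb^{2N})^n$ balls of radius $C_0b^{-n}$. Each has volume $O(b^{-4Nn})$, so $K$ is null.

(a) The upper bound follows from \eqref{eq:tail} and $y_{k-1}=y'_{k-1}$. If $|e_k-e_k'|_\infty\ge2$, then $|\xi-\xi'|\ge b_k\ge b^{-k}$ by \eqref{eq:gap}. Otherwise $(\chi(e_k),j_k)\ne(\chi(e_k'),j_k')$, so $|v_k^i-v_k'^i|\ge1$. In this case $\beta(e_k,e_k')=\beta(e_k,e_k'-e_k)=O(b)$, and
\[
 \theta(y_k,y_k')=b^{\frac32-2k}(v_k'-v_k)-b_k^2\beta(e_k,e_k')=b^{\frac32-2k}(v_k'-v_k)+O(b^{1-2k}).
\]
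Moreover $|\xi_k-\xi_k'|=O(b^{-k})$. So \eqref{eq:box}, \eqref{eq:cocycle} and \eqref{eq:tail} give $\theta(y,y')=\theta(y_k,y_k')+O(b^{-2k})$. For large $b$ we obtain $|\theta^i(y,y')|\ge b^{-2k}$.

(b) The function $P^i_{l,\omega}$ depends only on the first $2l$ terms of $\omega$. If $2l\ge k$, then $y_{2l}$ and $y_{2l}'$ both lie within $Cb^{-k}$ of $y$, and \eqref{eq:box} gives the bound.

(c) Let $k_e$ and $k_j$ be the first levels at which $e_l\ne e_l'$ and $j_l\ne j_l'$, respectively. Write $L_{\omega'}(z)-L_\omega(z)=\mathrm I+\mathrm{II}$, where
\begin{align*}
 \mathrm I&=\sum_l\alpha_l(j_l'-j_l)\cdot\theta(q_{2l},z)-\Phi(\omega')+\Phi(\omega),\\
 \mathrm{II}&=\sum_l\alpha_l\,j_l'\cdot\bigl[\theta(q_{2l}',z)-\theta(q_{2l},z)\bigr].
\end{align*}
If $k_j=\infty$ then $\mathrm I=0$, and if $k_e=\infty$ then $\mathrm{II}=0$.

Suppose $k_j<\infty$. We have $\theta(q_n,z)-S=\theta(q_n\cdot(0,S),z)$ and $d(q_n\cdot(0,S),y)=d(q_n,q)$. Hence $|\theta(q_n,z)-S|\le C_0(b^{-2n}+d^2(y,z))$, and
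\[
 \mathrm I\le-\bigl[\Phi(\omega')-\Phi(\omega)-S\cdot(w'-w)\bigr]+C_02^{-k_j}b^{-4k_j}+C_0d^2(y,z).
\]
By orthogonality, the bracket equals $\sum_i|\mathbf f_i|^2\int_{w_i}^{w_i'}(\mathsf s-\mathsf s(w_i))$, and each term is nonnegative. For some $i$, the points $w_i$ and $w_i'$ are separated by a gap of length at least $2^{-k_j}/(k_j(k_j+1))$. Across this gap $\mathsf s$ increases affinely by at least $8b^{3/2-2k_j}$. So the bracket is at least
\[
 \frac{4\cdot2^{-k_j}\,b^{\frac32-2k_j}}{k_j(k_j+1)} .
\]
If $b$ is large, this exceeds $C_02^{-k_j}b^{-4k_j}$ for every $k_j\ge1$. Thus $\mathrm I\le C_0d^2(y,z)$.

Suppose $k_e<\infty$. For $n<k_e$ we have $q_n=q_n'$. For $n\ge k_e$ we have $d(q_n,q_n')\le Cb^{-k_e}$ and $|\xi_z-\xi_n|\le d(y,z)+Cb^{-k_e}$, so \eqref{eq:cocycle} gives
\[
 |\theta(q_n',z)-\theta(q_n,z)|=|\theta(q_n',q_n)+\beta(\xi_n-\xi_n',\xi_z-\xi_n)|\le C\bigl(b^{-2k_e}+d^2(y,z)\bigr).
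\]
Summing over $2l\ge k_e$ gives $\mathrm{II}\le C2^{-k_e/2}b^{-2k_e}+Cd^2(y,z)$. By \eqref{eq:gap}, $|\xi-\xi'|\ge b^{-k_e}/(k_e(k_e+1))$. Since $2^{-k_e/2}k_e^2(k_e+1)^2$ is bounded, $\mathrm{II}\le C|\xi-\xi'|^2+Cd^2(y,z)$.
\end{proof}

From now on $b$ is fixed. By (a), the map $\omega\mapsto y$ is injective.

\subsection{From affine functions to marginals}
On $\He$, let $\ell(z)$ be the first coordinate of $\xi_z$. For $r>0$ put
\[
 R_r(y,z)=|\xi_z-\xi_y|^2+\min\bigl\{r^{-2}\theta(y,z)^2,\ |\theta(y,z)|\bigr\}.
\]
The following lemma is proved in the appendix.

\begin{lemma}\label{lem:support}
There are $\varepsilon,c_0\in(0,1)$ with the following property. Take $y\in\He$, $r>0$, a sign $\pm$, and an affine function
\[
 A(z)=A(y)+r\,\zeta\cdot(\xi_z-\xi_y)+\tau\,\theta(y,z),\qquad|(\zeta,\tau)|\le\varepsilon .
\]
Then there are $x\in\He$ and $a\in\R$, depending continuously on $(y,A)$, such that
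\[
 d^2(x,z)+a\ge\pm2r\,\ell(z)+A(z)+c_0R_r(y,z)\qquad\text{for all }z\in\He,
\]
with equality at $z=y$. Moreover, $d(x,y)\le2r$ and $d^2$ is smooth near $(x,y)$.
\end{lemma}

Fix $r>0$, and write $R_r(y,z)=\sum_iR_r(y^i,z^i)$ on $G$. For small $\delta>0$ we apply Lemma~\ref{lem:support} in each factor. This gives continuous maps $x_1:\Omega\to G$ and $a_1:\Omega\to\R$ with
\begin{equation}\label{eq:psi1}
 \Psi_{1,\omega}(z):=d^2(x_1(\omega),z)+a_1(\omega)\ge-2r\sum_i\ell(z^i)-\delta L_\omega(z)+c_0R_r(y(\omega),z),
\end{equation}
and equality holds at $z=y(\omega)$.

\begin{lemma}\label{lem:fat}
For every sufficiently small $\delta>0$, there is a cylinder $\Omega_0$ on which $x_1$ is injective and such that $x_1(\Omega_0)$ has positive measure.
\end{lemma}

\begin{proof}
Write $x=x_1(\omega)$ and $x'=x_1(\omega')$. Apply \eqref{eq:psi1} and Lemma~\ref{lem:cantor}(c), the latter with $\omega$ and $\omega'$ exchanged, at $z=y'$. For small $\delta$ we get
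\[
 \Psi_{1,\omega}(y')-\Psi_{1,\omega'}(y')\ge\delta\bigl(L_{\omega'}(y')-L_\omega(y')\bigr)+c_0R_r(y,y')\ge\tfrac{c_0}2R_r(y,y').
\]
We now fix $\delta$ and allow $C$ to depend on $r$ and $\delta$. Adding the symmetric inequality, and using that $K$ is bounded, we find
\[
 d^2(x,y')-d^2(x',y')+d^2(x',y)-d^2(x,y)\ge c_0R_r(y,y')\ge C^{-1}|y-y'|^2 .
\]
Choose a cylinder $\Omega_0$ so small that $x_1(\Omega_0)\times y(\Omega_0)$ lies in a product of closed Euclidean balls on which $d^2$ is smooth. On $\Omega_0$ the left side is at most $C|x-x'||y-y'|$. Hence $|y-y'|\le C|x-x'|$.

Equality in \eqref{eq:psi1} at $z=y$ shows that the $t$-gradient of $d^2(x,\cdot)$ at $y$ is $-\delta w$. Hence also $|w-w'|\le C|x-x'|$. So $x_1$ is injective on $\Omega_0$, and $x_1(\omega)\mapsto(\xi,w)$ is a Lipschitz map from $x_1(\Omega_0)\subset\R^{3N}$ onto a set of positive measure in $\R^{3N}$.
\end{proof}

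Let $\pi$ be the probability measure on $\Omega_0$ for which $\mu_1:=(x_1)_\sharp\pi$ is the normalized Lebesgue measure on the compact set $x_1(\Omega_0)$.

\subsection{Failure of the Monge problem in step two}
In the next example the mass splits because a static coordinate absorbs a vertical perturbation of a covector. This effect was found, for a single tuple, in \cite[Theorem~4.5]{Lin26}. The set $K$ allows it to occur over a set of $x_1$ of positive measure.

\begin{theorem}\label{thm:HH}
For every $m\ge4$ there are compactly supported probability measures $\mu_1,\dots,\mu_m$ on $\He\times\He$, with $\mu_1$ the normalized Lebesgue measure on a compact set, such that:
\begin{itemize}
\item[(1)] the Wasserstein barycenter is unique and is supported on a null set;
\item[(2)] the solution of \eqref{kp} is unique and is not induced by a map of $x_1$;
\item[(3)] problem \eqref{mp} has no solution.
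\end{itemize}
\end{theorem}

\begin{proof}
\textbf{Step 1. The marginals.}
Take $N=2$ and $r=1$, and let $\Psi_{1,\omega}$ be as in \eqref{eq:psi1}. Let $\iota\in\{\pm1\}$ and write $y=y(\omega)$. We define further functions of the form $\Psi_i=d^2(x_i,\cdot)+a_i$.

Choose the first component of $x_2(\omega,\iota)$ by Lemma~\ref{lem:support}, and let its second component be $y^2$. Choose the second component of $x_3(\omega)$ by the same lemma, and let its first component be $y^1$. For small $\delta$ this can be done so that
\begin{align*}
 \Psi_{2,\omega,\iota}(z)&\ge2\ell(z^1)+\delta F^1_\omega(z)+\delta\iota\,\theta^1(y,z)+c_0|\xi_z^1-\xi^1|^2+d^2(y^2,z^2),\\
 \Psi_{3,\omega}(z)&\ge2\ell(z^2)+\delta F^2_\omega(z)+c_0|\xi_z^2-\xi^2|^2+d^2(y^1,z^1),
\end{align*}
with equality at $z=y$. For $i\ge4$ let $x_i(\omega)=y$, and set
\[
 \Psi_{4,\omega}=d^2(y,\cdot)+\delta h(\omega),\qquad\Psi_{i,\omega}=d^2(y,\cdot)\quad(i>4).
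\]
By \eqref{eq:split}, these $m$ functions sum to zero at $z=y(\omega)$. Let $\hat\pi$ be the product of $\pi$ with the uniform measure on $\{\pm1\}$, and let $\mu_i=(x_i)_\sharp\hat\pi$.

\textbf{Step 2. Calibration.}
Take $\omega_1,\dots,\omega_m\in\Omega$, a sign $\iota$ and a point $z\in G$. Put $\omega=\omega_4$ and $y=y(\omega)$, and define
\begin{align*}
 D_1&=R_1(y(\omega_1),z),& D_2&=|\xi_z^1-\xi^1(\omega_2)|^2+d^2(y^2(\omega_2),z^2),\\
 D_4&=d^2(y,z),& D_3&=|\xi_z^2-\xi^2(\omega_3)|^2+d^2(y^1(\omega_3),z^1).
\end{align*}
Let $D=D_1+D_2+D_3+D_4$. The terms in $\ell$ cancel. By \eqref{eq:split}, the sum $\Psi_{1,\omega_1}+\Psi_{2,\omega_2,\iota}+\Psi_{3,\omega_3}+\Psi_{4,\omega}$ at $z$ is therefore at least
\begin{equation}\label{eq:sum}
 c_0D+\delta\Bigl[(L_\omega-L_{\omega_1})+(F^1_{\omega_2}-F^1_\omega)+(F^2_{\omega_3}-F^2_\omega)+\iota\,\theta^1(y(\omega_2),\cdot)\Bigr](z).
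\end{equation}
We have $|\xi(\omega_1)-\xi(\omega)|^2\le2(D_1+D_4)$. So Lemma~\ref{lem:cantor}(c) gives $(L_\omega-L_{\omega_1})(z)\ge-CD$.

Let $k\le\infty$ be the first level at which $\omega_2$ and $\omega$ differ. Lemma~\ref{lem:cantor}(a) for the \emph{second} factor, together with \eqref{eq:box}, gives
\begin{equation}\label{eq:key}
 b^{-2k}\le|\xi(\omega_2)-\xi(\omega)|^2+|\theta^2(y,y(\omega_2))|\le C(D_2+D_4).
\end{equation}
Parts (a) and (b) of that lemma then give
\[
 |(F^1_{\omega_2}-F^1_\omega)(z)|+|\theta^1(y(\omega_2),z)|\le C(b^{-2k}+D_4)\le CD .
\]
Exchanging the factors gives $|(F^2_{\omega_3}-F^2_\omega)(z)|\le CD$. These constants do not depend on $\delta$. For small $\delta$, the quantity \eqref{eq:sum} is thus at least $c_0D/2$.

It follows that the sum of all $m$ functions is nonnegative. Suppose that it vanishes. Then $D=0$, and $z=y(\omega_i)$ for $i=1$ and for $i\ge4$. Moreover \eqref{eq:key} forces $\omega_2=\omega$, and in the same way $\omega_3=\omega$. Hence the sum vanishes if and only if $\omega_1=\dots=\omega_m$ and $z=y(\omega_1)$.

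\textbf{Step 3. Conclusion.}
By disintegration, every competitor $\rho$ in \eqref{lp} is the image of a probability measure on $(\Omega\times\{\pm1\})^m\times G$ whose first $m$ marginals equal $\hat\pi$. By Step~2, the cost of $\rho$ is at least $-\sum_i\int a_i\,d\hat\pi$. Equality holds exactly when $\omega_1=\dots=\omega_m$ and $z=y(\omega_1)$ almost surely. Only $x_2$ depends on the sign. So the unique minimizer of \eqref{lp} is the law under $\hat\pi$ of
\[
 \bigl(x_1(\omega),\,x_2(\omega,\iota),\,x_3(\omega),\dots,x_m(\omega),\,y(\omega)\bigr).
\]
By Proposition~\ref{prop:lift}, the barycenter is $y_\sharp\pi$, which is supported on $K$. This proves (1).

We have $x_2(\omega,1)\ne x_2(\omega,-1)$, because the squared distances from their first components have different gradients at $y^1$. Also, $x_1$ is injective on $\Omega_0$. So the unique optimal plan $\gamma$ splits almost every $x_1$ into two equal parts, which proves (2).

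For a continuous nonnegative cost on Polish spaces and a non-atomic source, the Monge infimum equals the Kantorovich minimum \cite{Pra07}. Apply this to $\mu_1$ and the law of $(x_2,\dots,x_m)$ under $\gamma$. It shows that the infimum in \eqref{mp} equals the minimum in \eqref{kp}. A solution of \eqref{mp} would therefore contradict (2).
\end{proof}

\subsection{Countably many marginals}
In a single Heisenberg group, the scales of $L_\omega$ can be shared out among infinitely many marginals.

\begin{theorem}\label{thm:infinite}
There are summable weights $\lambda_i>0$ and probability measures $\mu_i$ on $\He$, $i\ge1$, all supported in one compact set and with $\mu_1\ll\m$, such that $\nu\mapsto\sum_i\lambda_iW_2^2(\mu_i,\nu)$ has a minimizer and every minimizer is supported on a compact null set.
\end{theorem}

\begin{proof}
Take $N=1$, $\lambda_1=\lambda_2=1$ and $\lambda_{l+2}=2^{-l}$. Put $r_l=b^{-2l}$ and $r=\sum_l2^{-l}r_l$. Let $\Psi_{1,\omega}$ be as in \eqref{eq:psi1}, and let $\Psi_{2,\omega}=d^2(y(\omega),\cdot)+\delta h(\omega)$. By \eqref{eq:cocycle},
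\[
 P_{l,\omega}(z)=P_{l,\omega}(y)+j_l\,\beta(\xi-\xi_{2l},\xi_z-\xi)+j_l\,\theta(y,z),\qquad|\xi-\xi_{2l}|\le C_0r_l .
\]
So for small $\delta$, independent of $l$, Lemma~\ref{lem:support} provides functions $\Psi_{l+2,\omega}=d^2(x_{l+2}(\omega),\cdot)+a_{l+2}(\omega)$ with
\[
 \Psi_{l+2,\omega}(z)\ge2r_l\,\ell(z)+\delta(1+1/l)P_{l,\omega}(z)+c_0R_{r_l}(y(\omega),z)
\]
and equality at $y(\omega)$. The points $x_i$ and the numbers $a_i$ are uniformly bounded, and $\sum_i\lambda_i\Psi_{i,\omega}(y(\omega))=0$ by \eqref{eq:split}. Put $\mu_i=(x_i)_\sharp\pi$.

We claim that, uniformly in $l$,
\begin{equation}\label{eq:Pl}
 |P_{l,\omega'}(z)-P_{l,\omega}(z)|\le C\bigl(d^2(y,z)+R_{r_l}(y',z)\bigr).
\end{equation}
By Lemma~\ref{lem:cantor}(b) we may assume that $k\le2l$. Then (a) gives $d(y,y')\ge b^{-k}/C\ge r_l/C$, and it suffices to bound $d^2(y,y')$ by the right side of \eqref{eq:Pl}. If $d(y',z)\le\frac12d(y,y')$, then $d(y,y')\le2d(y,z)$. Otherwise $d(y',z)\ge r_l/C$. In that range \eqref{eq:box} gives $R_{r_l}(y',z)\ge d^2(y',z)/C\ge d^2(y,y')/(4C)$. This proves the claim.

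Now take arbitrary $\omega_1,\omega_2,\dots$, and put $\omega=\omega_2$ and $y=y(\omega)$. The terms in $\ell$ cancel, so
\begin{align*}
 \sum_i\lambda_i\Psi_{i,\omega_i}(z)\ge{}&d^2(y,z)+\delta(L_\omega-L_{\omega_1})(z)+c_0R_r(y(\omega_1),z)\\
 &+\sum_l\Bigl[\delta\alpha_l(P_{l,\omega_{l+2}}-P_{l,\omega})(z)+c_02^{-l}R_{r_l}(y(\omega_{l+2}),z)\Bigr].
\end{align*}
By Lemma~\ref{lem:cantor}(c) and \eqref{eq:Pl}, this is at least $\frac12d^2(y,z)$ when $\delta$ is small. Thus the functions $\psi_i=\min_\omega\Psi_{i,\omega}$ satisfy $\sum_i\lambda_i\psi_i\ge\frac12\dist^2(\cdot,K)$. Since $d^2(x_i(\omega),z)\ge\psi_i(z)-a_i(\omega)$, every $\nu\in\mathcal P_2(\He)$ satisfies
\[
 \sum_i\lambda_iW_2^2(\mu_i,\nu)\ge\frac12\int\dist^2(z,K)\,d\nu(z)-\sum_i\lambda_i\int a_i\,d\pi .
\]
For $\nu=y_\sharp\pi$, the couplings $(x_i,y)_\sharp\pi$ have total cost $-\sum_i\lambda_i\int a_i\,d\pi$. Hence $y_\sharp\pi$ is a minimizer, and every minimizer is supported on $K$.
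\end{proof}

\section{Further discussion}\label{sec:further}

Two questions are not settled here.

\textbf{Topic 1.} Without ideality, absolute continuity of the barycenter fails for three marginals, but our counterexample to the Monge problem uses four. We do not know whether \eqref{mp} is always uniquely solvable for $m=3$ when $d^2$ is locally Lipschitz and $\mu_1\ll\m$.

\textbf{Topic 2.} Among Carnot groups of step two, the conclusions of Theorem~\ref{thm:main} for $p=2$ hold for the ideal groups and their products with $\R^n$, and they fail for $\He\times\He$. We do not know whether these products are the only groups for which they hold. Nor do we know whether they hold in every group of step two when all the marginals are absolutely continuous.

\appendix
\section{Proof of Lemma~\ref{lem:support}}

After a left translation, the dilation $(\xi,t)\mapsto(r\xi,r^2t)$ and, if necessary, the isometry $(\xi,t)\mapsto(-\xi,t)$, we may assume that $y=0$, $r=1$ and the sign is $-$. Let $o=((1,0),0)$. We look for $x$ near $o$ such that
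\begin{equation}\label{eq:Q}
 Q(z):=d^2(x,z)-d^2(x,0)+2\ell(z)-\zeta\cdot\xi_z-\tau t_z\ge c_0R_1(0,z)\qquad\text{for all }z\in\He .
\end{equation}

For $\xi\ne0$, the minimizing geodesic from $0$ to $(\xi,t)$ projects to a circular arc; see \cite{ABB20}. Its half-angle $\phi\in(-\pi,\pi)$ satisfies
\[
 \frac t{|\xi|^2}=\frac{\phi-\sin\phi\cos\phi}{4\sin^2\phi},\qquad d(0,(\xi,t))=|\xi|\frac{\phi}{\sin\phi}.
\]
Hence $d^2(0,(\xi,t))=|\xi|^2\Theta(t/|\xi|^2)$, where $\Theta$ is smooth, $\Theta(s)=1+12s^2+O(s^4)$, and $\Theta(s)>1$ for $s\ne0$. So $d^2(x,z)$ is smooth near $(o,0)$, and its second-order Taylor polynomial there is
\[
 |\xi_z-\xi_x|^2+12\bigl(t_z-t_x-\tfrac12(\xi_z)_2\bigr)^2 .
\]
At $(o,0)$ the gradient in $z$ is $-2\nabla\ell$, the Hessian in $z$ is positive definite, and the mixed Hessian is invertible. For small $(\zeta,\tau)$, the inverse function theorem gives a point $x$ near $o$, depending smoothly on $(\zeta,\tau)$, with $\nabla Q(0)=0$. By Taylor's formula there are a Euclidean ball $V$ about $0$ and a constant $c_1>0$, both independent of small $(\zeta,\tau)$, such that
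\[
 Q(z)\ge c_1|z|^2\ge c_1R_1(0,z)\qquad(z\in V).
\]

For $(\zeta,\tau)=0$, the function $Q$ is $Q_0(z)=d^2(o,z)-1+2\ell(z)$, which is at least $|\xi_z|^2$. If $\xi_z=0$ and $t_z\ne0$, then $Q_0(z)=\Theta(t_z)-1>0$. Also $Q_0(z)/d^2(0,z)\to1$ as $z\to\infty$. Therefore $Q_0\ge c_2d^2(0,\cdot)$ outside $V$, for some $c_2>0$. By the triangle inequality and \eqref{eq:box},
\[
 |Q(z)-Q_0(z)|\le C_0\bigl(d(x,o)+\varepsilon\bigr)\bigl(1+d^2(0,z)\bigr).
\]
If $\varepsilon$ is small, it follows that $Q\ge\frac{c_2}2d^2(0,\cdot)$ outside $V$, and that $d(x,0)\le2$. Since $R_1(0,z)\le C_0d^2(0,z)$, this proves \eqref{eq:Q}. \qed

\begin{thebibliography}{99}

\bibitem{ABB20}
Agrachev A, Barilari D, Boscain U.
A Comprehensive Introduction to Sub-Riemannian Geometry.
Cambridge University Press, Cambridge, 2020.

\bibitem{AC11}
Agueh M, Carlier G.
Barycenters in the Wasserstein space.
SIAM J. Math. Anal., 2011, 43: 904--924.

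\bibitem{AA99}
Alberti G, Ambrosio L.
A geometrical approach to monotone functions in $\R^n$.
Math. Z., 1999, 230: 259--316.

\bibitem{AMM25}
Alberti G, Massaccesi A, Merlo A.
Frobenius theorem and fine structure of tangency sets to non-involutive distributions.
arXiv:2506.03715, 2025.

\bibitem{Bal03}
Balogh Z M.
Size of characteristic sets and functions with prescribed gradient.
J. Reine Angew. Math., 2003, 564: 63--83.

\bibitem{BR19}
Barilari D, Rizzi L.
Sub-Riemannian interpolation inequalities.
Invent. Math., 2019, 215: 977--1038.

\bibitem{BFR25}
Brizzi C, Friesecke G, Ried T.
$p$-Wasserstein barycenters.
Nonlinear Anal., 2025, 251: 113687.

\bibitem{BP26}
Brizzi C, Portinale L.
On the $q$-integrability of $p$-Wasserstein barycenters.
arXiv:2602.18293, 2026.

\bibitem{CE10}
Carlier G, Ekeland I.
Matching for teams.
Econom. Theory, 2010, 42: 397--418.

\bibitem{Fig17}
Figalli A.
The Monge--Amp\`ere Equation and Its Applications.
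European Mathematical Society, Z\"urich, 2017.

\bibitem{FR10}
Figalli A, Rifford L.
Mass transportation on sub-Riemannian manifolds.
Geom. Funct. Anal., 2010, 20: 124--159.

\bibitem{GS98}
Gangbo W, \'{S}wi\k{e}ch A.
Optimal maps for the multidimensional Monge--Kantorovich problem.
Comm. Pure Appl. Math., 1998, 51: 23--45.

\bibitem{HLZ24}
Han B-X, Liu D-Y, Zhu Z-N.
On the geometry of Wasserstein barycenter I.
arXiv:2412.01190, 2024.

\bibitem{Jia17}
Jiang Y.
Absolute continuity of Wasserstein barycenters over Alexandrov spaces.
Canad. J. Math., 2017, 69: 1087--1108.

\bibitem{Kel84}
Kellerer H G.
Duality theorems for marginal problems.
Z. Wahrsch. Verw. Gebiete, 1984, 67: 399--432.

\bibitem{KP15}
Kim Y-H, Pass B.
Multi-marginal optimal transport on Riemannian manifolds.
Amer. J. Math., 2015, 137: 1045--1060.

\bibitem{KP17}
Kim Y-H, Pass B.
Wasserstein barycenters over Riemannian manifolds.
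Adv. Math., 2017, 307: 640--683.

\bibitem{Lin26}
Lin H.
Multi-marginal optimal transport on sub-Riemannian manifolds.
arXiv:2610.33721, 2026.

\bibitem{LS95}
Liu W, Sussmann H J.
Shortest paths for sub-Riemannian metrics on rank-two distributions.
Mem. Amer. Math. Soc., 1995, 118(564).

\bibitem{Ma23}
Ma J.
Absolute continuity of Wasserstein barycenters on manifolds with a lower Ricci curvature bound.
arXiv:2310.13832, 2023.

\bibitem{PPV21}
Pass B, Pinamonti A, Vedovato M.
Multi-marginal optimal transport on the Heisenberg group.
Methods Appl. Anal., 2021, 28: 61--76.

\bibitem{Pra07}
Pratelli A.
On the equality between Monge's infimum and Kantorovich's minimum in optimal mass transportation.
Ann. Inst. H. Poincar\'e Probab. Statist., 2007, 43: 1--13.

\end{thebibliography}
\end{document}
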